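\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pae}{\partial^{\rm e}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1:}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity in Steiner's inequality]{A complete characterization of rigidity\\ in Steiner's perimeter inequality}
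\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize rigidity of equality cases in Steiner's perimeter inequality for every symmetral of finite volume and perimeter, in every codimension, and for every convex surface tension invariant under orthogonal transformations of the sections. Rigidity holds if and only if an explicit distance on the projection of the symmetral vanishes almost everywhere. For the Euclidean perimeter, the equality cases are exactly the sets whose sections are balls with centers depending on the base point in a $1$-Lipschitz way for this distance. We also show that the mismatched stairway property does not characterize rigidity in $SBV$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Steiner's symmetrization of codimension $k$ replaces each $k$-dimensional vertical section of a set by the centered ball of the same measure. This operation does not increase perimeter. The \emph{rigidity problem} asks for which symmetrals the only equality cases are vertical translations.

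For $k=1$, after the work of De Giorgi \cite{DG}, sufficient conditions were found by Chleb\'ik, Cianchi and Fusco \cite{CCF}. Cagnetti, Colombo, De Philippis and Maggi \cite{CCDM} described all equality cases and characterized rigidity for several classes of symmetrals, leaving open the case of a general slice length function in $BV$. Perugini \cite{P3} then solved the problem over an open connected set on which the sections do not vanish. For $k\ge2$, sufficient conditions are due to Barchiesi, Cagnetti and Fusco \cite{BCF}. Domazakis \cite{Do} proved that they are necessary when the base is one-dimensional, and recorded the remaining codimensions as open. For anisotropic perimeters and $k=1$, Perugini \cite{P1} gave conditions under which rigidity is equivalent to Euclidean rigidity.

Here we solve the rigidity problem in all these settings, with no structural assumption on the symmetral (Theorem \ref{thm rigidity}). The proof rests on a metric description of equality cases (Theorem \ref{thm equality}). We also show that the criterion of \cite{CCDM} based on countable partitions does not extend even to $SBV$ (Theorem \ref{thm stairway}).

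\subsection{Steiner's inequality and the rigidity problem}
Let $\R^n=\R^m\times\R^k$ with $m,k\ge1$, and write $x=(\p x,\q x)=(z,y)$. We fix an open set $\Om\subset\R^m$ and put $U=\Om\times\R^k$. The case $\Om=\R^m$ is the global problem. Given a Borel function $v:\Om\to[0,\infty)$, a set $E\subset U$ is \emph{$v$-distributed} if its sections $E_z=\{y:(z,y)\in E\}$ satisfy $|E_z|=v(z)$ for a.e.\ $z$. Let
\[
A=\{v>0\},\qquad r=(v/\omega_k)^{1/k},\qquad a=k\omega_k\,r^{k-1}1_A,
\]
so that $r$ and $a$ are the radius and the perimeter of a ball of measure $v$ in $\R^k$. For a Borel map $b:\Om\to\R^k$ we set
\[
W[v,b]=\{(z,y)\in U:|y-b(z)|<r(z)\},\qquad F[v]=W[v,0].
\]
Thus $b$ is the barycenter function of $W[v,b]$, and $F[v]$ is the symmetral of every $v$-distributed set. We always assume that
\begin{equation}\label{hp v}
v\in BV(\Om),\qquad 0<\int_\Om a\,dz<\infty .
\end{equation}
This just says that $F[v]$ has positive finite volume and finite perimeter in $U$; see Remark \ref{rem hp}.

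We also fix a convex, positively $1$-homogeneous function $\Phi:\R^n\to[0,\infty)$, positive away from the origin, of the form
\begin{equation}\label{hp phi}
\Phi(\xi,\eta)=\varphi(\xi,|\eta|),\qquad(\xi,\eta)\in\R^m\times\R^k.
\end{equation}
Then $\varphi$ is convex, and non-decreasing in its last variable. If $E$ has finite perimeter in $U$ and outer normal $\nu_E$, let
\[
P_\Phi(E)=\int_{U\cap\partial^*E}\Phi(\nu_E)\,d\Hs^{n-1}.
\]
\emph{Steiner's inequality} states that $P_\Phi(E)\ge P_\Phi(F[v])$ for $v$-distributed $E$. We denote by $\M_\Phi(v)$ the family of $v$-distributed sets of finite perimeter in $U$ that achieve equality. We say that \emph{rigidity holds} if each of them is equivalent to $F[v]+(0,y)$ for some $y\in\R^k$.

We recall the two closest results. Both concern $k=1$ and the Euclidean perimeter, and neither is used in our proofs. Below, $v^\wedge$ and $v^\vee$ are the approximate lower and upper limits of $v$, $[v]=v^\vee-v^\wedge$, and $\pae G$ is the essential boundary of $G$.

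Let $\Om=\R^m$. Consider a partition $\{G_i\}$ of $A$ into at least two, and at most countably many, Borel sets of positive measure. It is \emph{$v$-admissible} if $\sum_iP(G_i\cap B_R\cap\{v>\delta\})<\infty$ whenever $R,\delta>0$ and $\{v>\delta\}$ has finite perimeter. The function $v$ has the \emph{mismatched stairway property} if, for every such partition and all distinct real numbers $c_i$, there are $i\ne j$ with
\[
\Hs^{m-1}\big(\pae G_i\cap\pae G_j\cap\{v^\wedge>0\}\cap\{[v]<2|c_i-c_j|\}\big)>0 .
\]

\begin{theoremletter}[{\cite[Theorem 1.29]{CCDM}}]\label{thm A}
Let $v\in SBV(\R^m)$, and let $\{v^\vee>v^\wedge>0\}$ be locally $\Hs^{m-1}$-finite. Then rigidity is equivalent to the mismatched stairway property.
\end{theoremletter}

Perugini's \emph{singular vertical distance} between two points of $\Om$ is the infimum of the singular variation of $v^\wedge$ along a suitable class of polygonal chains joining them.

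\begin{theoremletter}[\cite{P3}]\label{thm B}
Let $\Om$ be connected and of finite measure, with $v^\wedge>0$ $\Hs^{m-1}$-a.e.\ in $\Om$. Then rigidity holds if and only if some point of $\Om$ has zero singular vertical distance from almost every other point.
\end{theoremletter}

Theorem \ref{thm B} settles the global problem when $\{v^\wedge>0\}$ is $\Hs^{m-1}$-equivalent to an open connected set. In general $A$ need not contain any open set, even up to null sets. For example, for $m\ge2$ let $v$ be the indicator of a ball from which a dense family of small balls with summable perimeters has been removed. Moreover, the barycenter of an equality case need not be locally integrable near $\{v^\wedge=0\}$.

\subsection{The essential distance}
On $A$ we set $\nabla r=\nabla v/a$, which is the approximate gradient of $r$. The flat parts of $\Phi$ are recorded by the sets
\[
C(\xi)=\{g\in\R^m:\varphi(-\xi+g,1)+\varphi(-\xi-g,1)=2\varphi(-\xi,1)\},
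\]
which are compact, convex and symmetric. For $e\in\R^m$ let
\[
h(z,e)=\max\{g\cdot e:g\in C(\nabla r(z))\}\quad\text{if }z\in A,\qquad h(z,e)=0\quad\text{otherwise}.
\]
If $\varphi(\cdot,1)$ is strictly convex, as it is for the Euclidean perimeter, then $h=0$.

\begin{definition}
Let $z,z'\in A$. If $[z,z']\subset\Om$, and the function $r_{z,z'}(t)=r(z+t(z'-z))$ belongs to $BV(0,1)$ and has positive essential infimum, then the \emph{cost} of the segment $[z,z']$ is
\[
\ell(z,z')=|D^sr_{z,z'}|(0,1)+\int_0^1h\big(z+t(z'-z),z'-z\big)\,dt .
\]
Otherwise $\ell(z,z')=\infty$. The \emph{essential distance} is $d=\inf_{N\ge1}d_N$, where $d_1=\ell$ and
\[
d_N(z_0,z_N)=\essinf_{(z_1,\dots,z_{N-1})\in A^{N-1}}\ \sum_{i=1}^N\ell(z_{i-1},z_i),\qquad N\ge2 .
\]
\end{definition}

The functions $\ell$ and $d$ are symmetric and Borel. Up to null subsets of $A\times A$, they do not depend on the representatives of $v$ and $\nabla v$; see section \ref{sec cost}. For $k=1$ and the Euclidean perimeter, the cost is infinite if $F[v]$ pinches off above the segment. Otherwise it is half the length of the vertical boundary of the planar section of $F[v]$ above the open segment.

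\begin{remark}
The idea of minimizing the singular variation along polygonal chains is Perugini's \cite{P3}. Our definition differs in that it uses the radius, excludes the segments on which the sections degenerate, includes the term $h$, and takes an essential infimum over the vertices. The last choice makes precise representatives unnecessary. Discarding null sets in a length distance is familiar from the theory of measurable Riemannian metrics \cite{DP}.
\end{remark}

\subsection{Equality cases and barycenter functions}

\begin{theorem}\label{thm equality}
Assume \eqref{hp v} and \eqref{hp phi}. For a Borel map $b:\Om\to\R^k$ the following are equivalent:
\begin{enumerate}
\item[(i)] $W[v,b]\in\M_\Phi(v)$;
\item[(ii)] $|b(z)-b(z')|\le\ell(z,z')$ for a.e.\ $(z,z')\in A\times A$;
\item[(iii)] $|b(z)-b(z')|\le d(z,z')$ for a.e.\ $(z,z')\in A\times A$.
\end{enumerate}
If $\varphi(\xi,\cdot)$ is strictly increasing for every $\xi$, then every element of $\M_\Phi(v)$ is equivalent to such a set $W[v,b]$.
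\end{theorem}

No regularity or integrability of $b$ is assumed, and the finiteness of the perimeter of $W[v,b]$ is part of the conclusion (i). For $k=1$, descriptions of equality cases through the derivatives of truncations of $b$ are given in \cite[Theorem 1.9]{CCDM} and \cite{P1}. For a description through normals, see \cite{P2}.

\begin{remark}\label{rem diamond}
The last assertion of Theorem \ref{thm equality} fails for general $\Phi$. Let $m=k=1$, $\Om=\R$, $\Phi=\max\{|\xi|,|\eta|\}$ and
\[
E=\big\{0<z<1,\ \big||y|-1\big|<z\big\}.
\]
Then $F[v]=\{0<z<1,\ |y|<2z\}$ and $P_\Phi(E)=P_\Phi(F[v])=8$, although the sections of $E$ consist of two intervals. In particular, the assertion in the arXiv version of \cite[Theorem 1.8]{P1} that sections are segments requires a further hypothesis on $\Phi$. We do not classify the equality cases whose sections are not balls, but the next theorem takes them into account.
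\end{remark}

\subsection{Characterizations of rigidity}
The following is the main result.

\begin{theorem}\label{thm rigidity}
Assume \eqref{hp v} and \eqref{hp phi}. The following are equivalent:
\begin{enumerate}
\item[(i)] rigidity holds;
\item[(ii)] $d=0$ a.e.\ on $A\times A$;
\item[(iii)] for all Borel sets $G,G'\subset A$ of positive measure and every $\e>0$, there is $N\ge1$ such that the chains $(z_0,\dots,z_N)\in G\times A^{N-1}\times G'$ with $\sum_i\ell(z_{i-1},z_i)<\e$ form a set of positive measure.
\end{enumerate}
Moreover, with values in $[0,\infty]$,
\begin{equation}\label{osc}
\sup_{W[v,b]\in\M_\Phi(v)}\ \esssup_{A\times A}|b(z)-b(z')|=\esssup_{A\times A}d .
\end{equation}
\end{theorem}

\begin{remark}
Euclidean rigidity thus depends only on the radius function $r$, and not on $k$. Rigidity for $P_\Phi$ always implies Euclidean rigidity. The converse holds if $C(\nabla r)=\{0\}$ a.e.\ on $A$; compare \cite{P1}. At the other extreme, for $\Phi=|\xi|+|\eta|$ the set $C(\xi)$ is the segment $[-\xi,\xi]$, and the cost measures the full variation of $r$.
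\end{remark}

A set is \emph{indecomposable in $U$} if it has no partition into two sets of positive volume whose perimeters in $U$ add up to its own. The next result extends \cite[Theorem 1.16]{CCDM} to every codimension.

\begin{corollary}\label{cor indec}
Let $\Phi$ be the Euclidean norm. Then $F[v]$ is indecomposable in $U$ if and only if $d<\infty$ a.e.\ on $A\times A$. If $D^sv\llcorner\{v^\wedge>0\}=0$, then rigidity holds if and only if $F[v]$ is indecomposable in $U$.
\end{corollary}

Finally, the local finiteness assumption in Theorem \ref{thm A} cannot be removed.

\begin{theorem}\label{thm stairway}
Let $k=1$, $\Om=\R^2$, and let $\Phi$ be the Euclidean norm. There is $v\in SBV(\R^2)$, with $1\le v\le2$ a.e.\ on a triangle and $v=0$ outside it, which has the mismatched stairway property and for which rigidity fails.
\end{theorem}

\section{Notions from Geometric Measure Theory}

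Our reference is \cite{AFP}. For $u\in BV$ we write $Du=\nabla u\,dz+D^su$ and $D^su=D^ju+D^cu$. The density $\nabla u$ is a.e.\ the approximate gradient of $u$. The approximate gradients of two functions agree a.e.\ on the set where the functions agree. We use the disintegration theorem \cite[Theorem 2.28]{AFP}, the chain rule for $C^1$ functions of $BV$ maps \cite[Theorem 3.96]{AFP}, and the isoperimetric theorem in $\R^k$. We also use \emph{Alberti's rank-one theorem} \cite{Al}: if $u\in BV(\Om;\R^2)$, then the matrix $dD^su/d|D^su|$ has rank one $|D^su|$-a.e.

\subsection{Restrictions to lines}
For $e\in S^{m-1}$ and $w\in e^\perp$, let $L$ be the line $t\mapsto w+te$. We set $u_L(t)=u(w+te)$, $G_L=\{t:w+te\in G\}$ and $J_L=\Om_L$. ``For a.e.\ line'' means for a.e.\ $e$ and a.e.\ $w\in e^\perp$. The map $(e,w,s,t)\mapsto(w+se,w+te)$, $s<t$, has Jacobian $(t-s)^{m-1}$. Hence a Borel property holds for a.e.\ pair of points if and only if, on a.e.\ line, it holds for a.e.\ pair $(s,t)$.

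We recall the slicing theorems \cite[Theorems 3.103, 3.107, 3.108]{AFP}. For every $u\in L^1(\Om)$ and every $e$,
\begin{equation}\label{slice1}
|D_eu|(\Om)=\int_{e^\perp}|Du_L|(J_L)\,dw\qquad\text{in }[0,\infty].
\end{equation}
If $u\in BV(\Om)$, then for a.e.\ $w$ we have $u_L\in BV(J_L)$, $u_L'=(e\cdot\nabla u)_L$ a.e., and $(u^\wedge)_L(t)=\min\{u_L(t-),u_L(t+)\}$ for all $t\in J_L$. Moreover, for Borel $G\subset\Om$,
\begin{equation}\label{slice2}
|e\cdot D^su|(G)=\int_{e^\perp}|D^su_L|(G_L)\,dw .
\end{equation}

We need the following standard fact also for $L^1(\R^k)$-valued functions $f$. In that case $|Df|(I)$ stands for $|D_tf|(I\times\R^k)$.

\begin{lemma}\label{lem 1d}
Let $\mathfrak m$ be a Radon measure on an open set $J\subset\R$, and let $f$ be a measurable map from $J$ to a Euclidean space or to $L^1(\R^k)$. Then $f$ is locally integrable with $|Df|\le\mathfrak m$ if and only if
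\[
\|f(s)-f(t)\|\le\mathfrak m([s,t])\qquad\text{for a.e.\ $s<t$ with }[s,t]\subset J.
\]
\end{lemma}

\begin{proof}
Necessity is the fundamental theorem of calculus for $BV$ functions. In the second case it is applied to $f(\cdot)(y)$ for a.e.\ $y$, and then integrated in $y$. Conversely, the inequality makes $f$ locally essentially bounded. For an open interval $I\Subset J$ and a.e.\ small $\tau>0$ it gives
\[
\int_I\|f(t+\tau)-f(t)\|\,dt\le\tau\,\mathfrak m(I+[0,\tau]).
\]
Letting $\tau\to0$ we find $|Df|(I)\le\mathfrak m(\overline I)$. We conclude by exhausting intervals from inside.
\end{proof}

\subsection{The cost along lines}\label{sec cost}
The set $C(\xi)$ is the set of minimum points of an even convex function, and it has closed graph in $\xi$. As $\Phi$ is comparable to the Euclidean norm, $|g|\le c_\Phi(1+|\xi|)$ for $g\in C(\xi)$. Hence $h$ is Borel, and
\begin{equation}\label{h L1}
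a\,h(\cdot,e)\le c_\Phi(a+|\nabla v|)\in L^1(\Om),\qquad e\in S^{m-1}.
\end{equation}

By Fubini's theorem, the map $(z,z')\mapsto r_{z,z'}$ is Borel for convergence in measure on $(0,1)$. For this convergence the condition $f\ge c$ is closed and the total variation is lower semicontinuous. Also, for $f\in BV(0,1)$, $|D^sf|(0,1)$ is the infimum of $|D(f-p)|(0,1)$ over the polynomials $p$ with rational coefficients. So $\ell$ is Borel, and by Fubini's theorem so is $d$. A null set meets a.e.\ line in a null set, which gives the independence of representatives.

For a.e.\ line we have $v_L\in BV(J_L)$, and $a_Lh_L\in L^1(J_L)$, where $h_L(t)=h(w+te,e)$. The set
\[
J_L^+=\{t\in J_L:v_L(t-)>0,\ v_L(t+)>0\}
\]
is open and equivalent to $A_L$. On its compact subsets $v_L$ is essentially bounded and bounded away from zero. Hence $r_L\in BV_{loc}(J_L^+)$, and $\kappa_L=|D^sr_L|+h_L\,dt$ is a Radon measure on $J_L^+$. By the definition of $\ell$, for a.e.\ $s<t$ in $A_L$,
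\begin{equation}\label{ell line}
\ell(w+se,w+te)=\begin{cases}\kappa_L([s,t])&\text{if }[s,t]\subset J_L^+,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

We call a Borel map $b$ \emph{admissible} if it satisfies (ii) in Theorem \ref{thm equality}. Lemma \ref{lem 1d} and \eqref{ell line} give the following.

\begin{lemma}\label{lem adm}
A Borel map $b$ is admissible if and only if, for a.e.\ line, $b_L\in BV_{loc}(J_L^+;\R^k)$ and
\[
|D^sb_L|\le|D^sr_L|\quad\text{on }J_L^+,\qquad|b_L'|\le h_L\quad\text{a.e.\ in }J_L^+ .
\]
\end{lemma}

\section{Characterization of equality cases and barycenter functions}

In section \ref{sec dec} we split the equality in Steiner's inequality into a pointwise condition and a condition along lines. In section \ref{sec balls} we express both in terms of barycenters. Theorem \ref{thm equality} is proved in section \ref{sec proof eq}.

\subsection{A decomposition of the perimeter}\label{sec dec}
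Let $E$ be $v$-distributed. For a line $L$ and an open set $I\subset J_L$, we put
\[
E_L=\{(t,y):(w+te,y)\in E\},\qquad\mu_L(I)=|D_t1_{E_L}|(I\times\R^k).
\]
By \eqref{slice1}, applied to $1_E$ and to $1_{E_L}$,
\begin{equation}\label{slice E}
|D_{(e,0)}1_E|(G\times\R^k)=\int_{e^\perp}\mu_L(G_L)\,dw\qquad\text{for open }G\subset\Om .
\end{equation}
Since $|v(z)-v(z')|\le|E_z\Delta E_{z'}|$, Lemma \ref{lem 1d} gives $\mu_L\ge|Dv_L|$ whenever $\mu_L$ is finite.

Suppose now that $E$ has finite perimeter in $U$, and write $\nu=\nu_E$. We disintegrate with respect to $\p$:
\[
\Hs^{n-1}\llcorner(U\cap\partial^*E)=dz\otimes\theta_z+\lambda\otimes\vartheta_z .
\]
Here $\lambda$ is a finite singular measure on $\Om$, the $\theta_z$ are finite measures on $\R^k$, and the $\vartheta_z$ are probability measures on $\R^k$.

For $\phi\in C^1_c(\R^k)$ let $u_\phi(z)=\int_{E_z}\phi\,dy$. We apply the divergence theorem to products $\zeta(z)\phi(y)$. Its horizontal components show that $u_\phi\in BV(\Om)$, with
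\begin{equation}\label{horiz}
\nabla u_\phi=-\int\phi\,\p\nu\,d\theta_z,\qquad D^su_\phi=-\Big(\int\phi\,\p\nu\,d\vartheta_z\Big)\lambda .
\end{equation}
By dominated convergence this also holds for $\phi=1$, when $u_\phi=v$. The vertical components, with $\phi$ in a countable dense family, give
\begin{equation}\label{vert}
\q\nu\,\theta_z=-D1_{E_z}\quad\text{for a.e.\ }z,\qquad\q\nu=0\quad\lambda\otimes\vartheta_z\text{-a.e.}
\end{equation}
Finally, we set
\[
\mathcal P(v)=\int_\Om\varphi(-\nabla v,a)\,dz+\int_\Om\varphi\Big(-\frac{dD^sv}{d|D^sv|},0\Big)\,d|D^sv| .
\]
The use of Jensen's inequality on the fibers in the next proof is classical; see \cite{CCF,BCF,P2}.

\begin{proposition}\label{prop dec}
If $E$ is $v$-distributed and has finite perimeter in $U$, then $P_\Phi(E)\ge\mathcal P(v)$. Equality holds if and only if
\begin{align}
&\int\Phi(\nu)\,d\theta_z=\varphi(-\nabla v,P(E_z))=\varphi(-\nabla v,a)&&\text{for a.e.\ }z\in\Om,\label{eq reg}\\
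&\mu_L^s=|D^sv_L|&&\text{for a.e.\ line.}\label{eq sing}
\end{align}
In any case, for a.e.\ line, $\mu_L$ is finite and its absolutely continuous part has density $\int|e\cdot\p\nu|\,d\theta_{w+te}$.
\end{proposition}

\begin{proof}
{\it Step one:} By \eqref{vert},
\[
P_\Phi(E)=\int_\Om\int\Phi(\nu)\,d\theta_z\,dz+\int_\Om\int\varphi(\p\nu,0)\,d\vartheta_z\,d\lambda .
\]
By \eqref{horiz}, \eqref{vert}, Jensen's inequality and the isoperimetric inequality,
\[
\int\Phi(\nu)\,d\theta_z\ge\varphi(-\nabla v,P(E_z))\ge\varphi(-\nabla v,a)\qquad\text{for a.e.\ }z.
\]
So the first term of $P_\Phi(E)$ is at least the first term of $\mathcal P(v)$, with equality exactly when \eqref{eq reg} holds.

\step{two} Let $\{\phi_i\}\subset C^1_c(\R^k)$ be countable and uniformly dense in $C_0(\R^k)$. We apply Alberti's theorem to each pair $(u_{\phi_i},u_{\phi_j})$. By \eqref{horiz}, for $\lambda$-a.e.\ $z$ all the vectors $\int\phi_i\,\p\nu\,d\vartheta_z$ lie on one line through the origin. The vector measure $\p\nu\,\vartheta_z$ therefore takes its values in this line.

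Since $|\p\nu|=1$ $\vartheta_z$-a.e., there are measurable $\sigma(z)\in S^{m-1}$ and $\alpha(z)\in[0,1/2]$ such that $\p\nu$ equals $\sigma$ with $\vartheta_z$-probability $1-\alpha$, and $-\sigma$ with probability $\alpha$. Then $-D^sv=(1-2\alpha)\sigma\lambda$. The second term of $P_\Phi(E)$ thus exceeds the second term of $\mathcal P(v)$ by
\[
\int_\Om\alpha\,\big(\varphi(\sigma,0)+\varphi(-\sigma,0)\big)\,d\lambda .
\]
This is non-negative, and it vanishes exactly when $\alpha=0$ $\lambda$-a.e.

\step{three} Fix $e$. Both sides of \eqref{slice E} are now finite measures in $G$. Hence, for Borel $G$,
\[
\int_{e^\perp}\mu_L(G_L)\,dw=\int_G\int|e\cdot\p\nu|\,d\theta_z\,dz+\int_G|e\cdot\sigma|\,d\lambda .
\]
Let $Z$ be a Lebesgue null Borel set on which $\lambda$ is concentrated. For a.e.\ $w$ the set $Z_L$ is null. Taking $G\subset\Om\setminus Z$ and using the uniqueness of disintegrations, we see that $\mu_L\llcorner(J_L\setminus Z_L)$ is absolutely continuous with the stated density. So $\mu_L^s=\mu_L\llcorner Z_L$. Taking $G=Z$ and using \eqref{slice2}, we get
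\[
\int_{e^\perp}\big(\mu_L^s(J_L)-|D^sv_L|(J_L)\big)\,dw=2\int_\Om\alpha\,|e\cdot\sigma|\,d\lambda .
\]
We know that $\mu_L^s\ge|D^sv_L|$. Integrating in $e$, we conclude that \eqref{eq sing} holds if and only if $\alpha=0$ $\lambda$-a.e.
\end{proof}

\subsection{Sets with balls as sections}\label{sec balls}
For $\phi\in C^1_c(\R^k)$, the function $\Psi_\phi(b,r)=\int_{B(b,r)}\phi$ is $C^1$ on $\R^k\times(0,\infty)$. Its differential is
\begin{equation}\label{dPsi}
d\Psi_\phi(b,r)[\beta,\rho]=r^{k-1}\int_{S^{k-1}}\phi(b+r\omega)\,(\rho+\omega\cdot\beta)\,d\omega ,
\end{equation}
where $d\omega=d\Hs^{k-1}(\omega)$. We first work on a single line, and drop the subscript $L$.

\begin{lemma}\label{lem line}
Let $J\subset\R$ be open, $v\in BV(J;[0,\infty))$, $b:J\to\R^k$ Borel, and $E=W[v,b]$.
\begin{enumerate}
\item[(i)] If $\mu(J)<\infty$, then $b\in BV_{loc}(J^+;\R^k)$. Moreover, $\mu^s=|D^sv|$ on $J$ if and only if $|D^sb|\le|D^sr|$ on $J^+$.
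\item[(ii)] If $b\in BV_{loc}(J^+;\R^k)$ and $|D^sb|\le|D^sr|$ on $J^+$, then
\[
\mu(J)\le|Dv|(J)+\int_{J^+}a\,|b'|\,dt .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step one:} Let $\mu(J)<\infty$ and $t_0\in J^+$. Near $t_0$ the radius is bounded away from zero. Hence there is a constant $c$ such that, for a.e.\ $s<t$ near $t_0$,
\[
\min\{1,|b(s)-b(t)|\}\le c\,|E_s\Delta E_t|\le c\,\mu([s,t]).
\]
For small $\tau$, the intervals $(t_0-\tau,t_0)$ and $(t_0,t_0+\tau)$ have $\mu$-measure less than $1/c$. On each of them $|b(s)-b(t)|\le c\,\mu([s,t])$ a.e., so $b$ is essentially bounded and of bounded variation there. Thus $b\in BV_{loc}(J^+;\R^k)$.

\step{two} Let $b\in BV_{loc}(J^+;\R^k)$. Write $D^c(b,r)=(\beta,\rho)\gamma$ with $\gamma=|D^c(b,r)|$, and let $B_t^\pm=B(b(t\pm),r(t\pm))$. We apply the chain rule to $u_\phi=\Psi_\phi(b,r)$ and use \eqref{dPsi}. This gives, on $J^+\times\R^k$,
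\begin{align*}
D_t1_E={}&dt\otimes(r'+\omega\cdot b')\,\Hs^{k-1}\llcorner\partial B_t^+
+\gamma\otimes(\rho+\omega\cdot\beta)\,\Hs^{k-1}\llcorner\partial B_t^+\\
&+\sum_t\delta_t\otimes(1_{B_t^+}-1_{B_t^-})\,dy ,
\end{align*}
where $\omega$ is the outer normal to $B_t^+$. Indeed, the two sides agree on all products $\zeta(t)\phi(y)$. Setting $\mathcal N(\beta,\rho)=r^{k-1}\int_{S^{k-1}}|\rho+\omega\cdot\beta|\,d\omega$, we obtain on $J^+$
\begin{align*}
\mu&=\mathcal N(b',r')\,dt+\mathcal N(\beta,\rho)\,\gamma+\sum_t|B_t^+\Delta B_t^-|\,\delta_t,\\
|Dv|&=a|r'|\,dt+a|\rho|\,\gamma+\sum_t\big||B_t^+|-|B_t^-|\big|\,\delta_t .
\end{align*}
We have $a|\rho|\le\mathcal N(\beta,\rho)\le a(|\rho|+|\beta|)$. The first inequality is an equality exactly when $\rho+\omega\cdot\beta$ does not change sign on the sphere, that is, when $|\beta|\le|\rho|$. Similarly, the two jump terms agree at $t$ exactly when the balls are nested, that is, when $|b(t+)-b(t-)|\le|r(t+)-r(t-)|$.

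Hence $\mu^s=|D^sv|$ on $J^+$ if and only if $|D^sb|\le|D^sr|$ there. In that case $\mu\le|Dv|+a|b'|\,dt$ on $J^+$.

\step{three} It remains to show that $\mu(J^+)<\infty$ implies $\mu(J)<\infty$ and $\mu=|Dv|$ on $J\setminus J^+$. Let
\[
\mathfrak m=\mu\llcorner J^++|Dv|\llcorner(J\setminus J^+),
\]
so that $\mathfrak m\ge|Dv|$. Consider a.e.\ $s<t$ with $[s,t]\subset J$. If $[s,t]\subset J^+$, then $|E_s\Delta E_t|\le\mathfrak m([s,t])$ by Lemma \ref{lem 1d}. Otherwise a one-sided limit of $v$ vanishes at some point of $[s,t]$, and
\[
|E_s\Delta E_t|\le v(s)+v(t)\le|Dv|([s,t])\le\mathfrak m([s,t]).
\]
By Lemma \ref{lem 1d} again, $\mu\le\mathfrak m$. Since $\mu\ge|Dv|$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem reg}
Let $E=W[v,b]$ have finite perimeter in $U$. Then \eqref{eq reg} holds if and only if, for a.e.\ line, $|b_L'|\le h_L$ a.e.\ in $J_L^+$.
\end{lemma}

\begin{proof}
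Let $\chi_j\in C^1_c(\R^k)$ be equal to $1$ on $B(0,j)$. The sets $A\cap\{|b|+r<j\}$ cover $A$, and on the $j$-th one $b_i=u_{y_i\chi_j}/v$ is a quotient of $BV$ functions. Hence $b$ is approximately differentiable a.e.\ in $A$. For a.e.\ line, $b_L\in BV_{loc}(J_L^+;\R^k)$ by Lemma \ref{lem line}. Slicing these quotients shows that $b_L'=(\nabla b\,e)_L$ a.e.\ in $J_L^+$.

On $A$ we have $u_\phi=\Psi_\phi(b,r)$, and outside $A$ we have $u_\phi=0$. We compute $\nabla u_\phi$ by \eqref{dPsi} and compare with \eqref{horiz}, for $\phi$ in a countable dense family. Together with \eqref{vert}, this gives $\theta_z=0$ for a.e.\ $z\notin A$, and
\[
\nu\,\theta_z=\big(-\nabla r-(\nabla b)^T\omega,\ \omega\big)\,\Hs^{k-1}\llcorner\partial E_z\qquad\text{for a.e.\ }z\in A.
\]
Thus \eqref{eq reg} amounts to
\[
\int_{S^{k-1}}\varphi\big(-\nabla r-(\nabla b)^T\omega,1\big)\,d\omega=k\omega_k\,\varphi(-\nabla r,1)\qquad\text{a.e.\ in }A .
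\]
Pair $\omega$ with $-\omega$. By convexity and continuity, this identity holds at $z$ if and only if $(\nabla b)^T\omega\in C(\nabla r)$ for every $\omega\in S^{k-1}$. As $C(\nabla r)$ is closed and convex, this means that $|\nabla b(z)\,e|\le h(z,e)$ for every $e$. Both sides are continuous in $e$, so it suffices to check a countable dense set of directions. The lemma follows by Fubini's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm equality}}\label{sec proof eq}

\begin{proof}
{\it Step one:} Let $b$ be admissible and $E=W[v,b]$. By Lemma \ref{lem adm}, Lemma \ref{lem line}(ii), \eqref{slice E} and \eqref{h L1}, for a.e.\ $e$ we have
\[
|D_{(e,0)}1_E|(U)\le|Dv|(\Om)+\int_\Om a\,h(z,e)\,dz<\infty .
\]
These directions span $\R^m$. Moreover, $|D_y1_E|(U)\le\int_\Om a<\infty$ by the divergence theorem on each section. So $E$ has finite perimeter in $U$.

Lemma \ref{lem line}(i) now gives \eqref{eq sing}, and Lemma \ref{lem reg} gives \eqref{eq reg}. Hence $P_\Phi(E)=\mathcal P(v)$. The choice $b=0$ shows that
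\[
P_\Phi(F[v])=\mathcal P(v).
\]
This proves that (ii) implies (i). It also shows that Proposition \ref{prop dec} contains Steiner's inequality, and that $\M_\Phi(v)$ is characterized by \eqref{eq reg} and \eqref{eq sing}.

\step{two} If (i) holds, then so do \eqref{eq reg} and \eqref{eq sing}. Lemmas \ref{lem line}(i), \ref{lem reg} and \ref{lem adm} then give (ii).

\step{three} If (ii) holds, then for every $N$,
\begin{equation}\label{chain}
|b(z_0)-b(z_N)|\le\sum_{i=1}^N\ell(z_{i-1},z_i)\qquad\text{for a.e.\ }(z_0,\dots,z_N)\in A^{N+1}.
\end{equation}
By Fubini's theorem, (iii) follows. The converse holds because $d\le\ell$.

\step{four} Let $\varphi(\xi,\cdot)$ be strictly increasing for every $\xi$, and let $E\in\M_\Phi(v)$. Then \eqref{eq reg} gives $P(E_z)=a(z)$ a.e. By the isoperimetric theorem, $E_z$ is equivalent to a ball for a.e.\ $z\in A$. So $E$ is equivalent to $W[v,b]$, where $b$ is a Borel representative of the barycenter of the sections.
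\end{proof}

\begin{remark}\label{rem hp}
Step one shows that \eqref{hp v} implies $P(F[v];U)<\infty$. Conversely, \eqref{horiz} and \eqref{vert} only require finite volume and perimeter. Applied to $F[v]$, they give \eqref{hp v}.
\end{remark}

\section{Rigidity in Steiner's inequality}

Section \ref{sec dist} builds equality cases from the essential distance. Section \ref{sec nonball} deals with sections that are not balls. The characterizations of rigidity are proved in section \ref{sec proof rig}, and Theorem \ref{thm stairway} in section \ref{sec example}. We fix a unit vector $\eta_0\in\R^k$.

\subsection{Distance functions as barycenters}\label{sec dist}

\begin{lemma}\label{lem dist}
For every $z_0\in A$,
\begin{equation}\label{triangle}
d(z_0,z')\le d(z_0,z)+\ell(z,z')\qquad\text{for a.e.\ }(z,z')\in A\times A.
\end{equation}
In particular, $\min\{d(z_0,\cdot),M\}\,\eta_0$, extended by zero outside $A$, is admissible for every $M>0$. Moreover, $\essinf_Ad(z_0,\cdot)=0$ for a.e.\ $z_0\in A$.
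\end{lemma}

\begin{proof}
Fix $z'$ and $N$. Suppose that $d_N(z_0,z)+\ell(z,z')<c$ on a set of points $z$ of positive measure. By Fubini's theorem, the chains $(z_0,z_1,\dots,z_{N-1},z,z')$ of cost less than $c$ correspond to a set of positive measure in $A^N$. So $d_{N+1}(z_0,z')\le c$. Hence $d(z_0,z')\le d_N(z_0,z)+\ell(z,z')$ for a.e.\ $z$. Taking the infimum over $N$ gives \eqref{triangle}. Admissibility follows because $\ell$ is symmetric.

If the last assertion fails, there are $\e>0$ and a Borel set $G\subset A$ of positive measure such that $\ell\ge d\ge\e$ a.e.\ on $G\times A$. We can then find a line with $|G_L|>0$ on which \eqref{ell line} holds and $\ell\ge\e$ for a.e.\ $(s,t)\in G_L\times A_L$. But a.e.\ $s\in G_L$ lies in the open set $J_L^+$ and is not an atom of $\kappa_L$. For such $s$ we have $\kappa_L([s,t])\to0$ as $t\downarrow s$, a contradiction.
\end{proof}

\subsection{Sections that are not balls}\label{sec nonball}
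By Remark \ref{rem diamond}, an equality case need not have the form $W[v,b]$. We show that the distance of its sections from nearly round sets can then be used to build a non-constant admissible map.

\begin{proposition}\label{prop nonball}
Suppose that every admissible map is a.e.\ constant on $A$. If $E\in\M_\Phi(v)$, then $E_z$ is equivalent to a ball for a.e.\ $z\in A$.
\end{proposition}

\begin{proof}
Suppose not. By the isoperimetric theorem, there is $\e>0$ such that
\[
H=\{z\in A:P(E_z)>(1+\e)\,a(z)\}
\]
has positive measure.

\step{one} We prove that, for a.e.\ $z\in H$ and every $e\in S^{m-1}$,
\begin{equation}\label{flat}
\int|e\cdot\p\nu|\,d\theta_z\le\frac{a(z)\,h(z,e)}{\tau},\qquad\text{where }\tau=\frac\e{1+\e}.
\end{equation}
Let $\xi=-\nabla v(z)$, $\phi=\operatorname{sign}(e\cdot\p\nu)$ and $g=\int\phi\,\p\nu\,d\theta_z$. Then $\xi\pm g=\int(1\pm\phi)\,\p\nu\,d\theta_z$ with $1\pm\phi\ge0$. Jensen's inequality and \eqref{eq reg} give
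\[
\varphi(\xi+g,0)+\varphi(\xi-g,0)\le2\int\varphi(\p\nu,0)\,d\theta_z\le2\int\Phi(\nu)\,d\theta_z=2\varphi(\xi,a).
\]
By \eqref{eq reg} and monotonicity, we also have $\varphi(\xi,(1+\e)a)=\varphi(\xi,a)$. Since
\[
(\xi\pm\tau g,a)=\tau\,(\xi\pm g,0)+(1-\tau)\,(\xi,(1+\e)a),
\]
convexity yields $\varphi(\xi+\tau g,a)+\varphi(\xi-\tau g,a)\le2\varphi(\xi,a)$. The opposite inequality always holds. Dividing by $a$, we obtain $\tau g/a\in C(\nabla r(z))$. As $e\cdot g=\int|e\cdot\p\nu|\,d\theta_z$, this proves \eqref{flat}.

\step{two} Let $\mathcal K$ consist of the null subsets of $\R^k$, together with the sets $S$ such that
\[
0<|S|<\infty,\qquad P(S)\le(1+\e)\,k\,\omega_k^{1/k}|S|^{(k-1)/k}.
\]
This family is closed in $L^1(\R^k)$, by lower semicontinuity of perimeter. Hence the measurable function $\psi(z)=\inf_{S\in\mathcal K}|E_z\Delta S|$ is positive exactly on $H$, up to a null set. For $R>0$ let
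\[
f=f_R=\min\{\psi,(R-v)_+\},\qquad\Lambda=k\,\omega_k^{1/k}(2R)^{(k-1)/k}.
\]
The constant $\Lambda$ bounds the derivative of $r\mapsto\omega_kr^k$ as long as $\omega_kr^k\le2R$. We claim that a Borel representative of $(\tau/\Lambda)f\,\eta_0$ is admissible.

We have $|f(z)-f(z')|\le|E_z\Delta E_{z'}|$. So, by Lemma \ref{lem 1d}, $|Df_L|\le\mu_L$ for a.e.\ line. The derivative $f_L'$ vanishes a.e.\ on $\{f_L=0\}$. At a.e.\ other point we are in $H\cap\{v<R\}$, where Proposition \ref{prop dec} and \eqref{flat} give $|f_L'|\le\Lambda h_L/\tau$.

By \eqref{eq sing}, $|D^sf_L|\le|D^sv_L|$. Moreover, $Df_L$ vanishes on the open set where both one-sided limits of $v_L$ exceed $R$. On the rest of $J_L^+$ we have $|D^cv_L|\le\Lambda|D^cr_L|$ by the chain rule. At a jump point in this remaining set, let $v_-\le v_+$ be the two limits of $v_L$, so that $v_-\le R$, and let $r_\pm$ be the corresponding radii. Since $0\le f\le R$, the jump of $f_L$ is at most
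\[
\min\{v_+-v_-,R\}=\min\{v_+,v_-+R\}-v_-\le\Lambda\,(r_+-r_-).
\]
Thus $|D^sf_L|\le\Lambda|D^sr_L|$ on $J_L^+$. The claim follows from Lemma \ref{lem adm}.

\step{three} By assumption, every $f_R$ is a.e.\ constant on $A$. For large $R$ this constant is positive, because $|H|>0$. Hence $\psi\ge c$ a.e.\ on $A$, for some $c>0$.

Now take $R=c+\essinf_Av$. Then $f_R=(R-v)_+$ a.e.\ on $A$, and this function is positive on a set of positive measure. So $v$ is a.e.\ constant on $A$, and $\nabla v=0$ a.e.\ on $A$. Condition \eqref{eq reg} becomes $\varphi(0,1)P(E_z)=\varphi(0,1)\,a(z)$, which contradicts $|H|>0$.
\end{proof}

\subsection{Proofs of the characterizations}\label{sec proof rig}

\begin{proof}[Proof of Theorem \ref{thm rigidity}]
{\it Step one:} We prove \eqref{osc}. The inequality ``$\le$'' is contained in Theorem \ref{thm equality}. Let $0<M<\esssup d$. By Fubini's theorem and Lemma \ref{lem dist}, there is $z_0\in A$ such that $\essinf_Ad(z_0,\cdot)=0$ and $d(z_0,\cdot)>M$ on a set of positive measure. The map $b=\min\{d(z_0,\cdot),M\}\,\eta_0$ is admissible and has essential oscillation $M$ on $A$. By Theorem \ref{thm equality}, $W[v,b]\in\M_\Phi(v)$. This proves \eqref{osc}. In particular, (i) implies (ii).

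\step{two} Assume (ii), and let $G$, $G'$, $\e$ be as in (iii). For some $N$ we have $d_N<\e$ on a subset of $G\times G'$ of positive measure. Then (iii) follows from Fubini's theorem.

\step{three} Assume (iii). If an admissible map $b$ were not a.e.\ constant on $A$, there would be Borel sets $G,G'\subset A$ of positive measure whose images under $b$ are at distance $\e>0$. By \eqref{chain}, almost every chain from $G$ to $G'$ would cost at least $\e$, contradicting (iii). So all admissible maps are a.e.\ constant on $A$.

By Proposition \ref{prop nonball}, every $E\in\M_\Phi(v)$ is equivalent to some $W[v,b]$. By Theorem \ref{thm equality} the map $b$ is admissible, hence a.e.\ constant on $A$. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor indec}]
Let $F=F[v]$; perimeters of subsets of $U$ are taken in $U$. Given a Borel set $G\subset A$, put
\[
F_+=F\cap(G\times\R^k),\qquad F_-=F\setminus F_+,\qquad E^t=W[v,t1_G\eta_0].
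\]

Suppose that $d=\infty$ on a set of positive measure. By Lemma \ref{lem dist}, we can choose $z_0$ so that $G=\{d(z_0,\cdot)<\infty\}$ and $A\setminus G$ both have positive measure. By \eqref{triangle}, $\ell=\infty$ a.e.\ on $G\times(A\setminus G)$. Hence $P(E^t)=P(F)$ for every $t$. As $t\to\infty$, we have $E^t\to F_-$ and $E^t-(0,t\eta_0)\to F_+$ locally. Lower semicontinuity, applied in the eventually disjoint sets $\Om\times B(0,R)$ and $\Om\times B(t\eta_0,R)$, gives $P(F_+)+P(F_-)\le P(F)$ after letting $R\to\infty$. So $F$ is decomposable.

Conversely, let $\{F_1,F_2\}$ be a non-trivial partition of $F$ with $P(F_1)+P(F_2)=P(F)$. Then $|D1_F|=|D1_{F_1}|+|D1_{F_2}|$, so $D1_{F_i}$ has the same direction as $D1_F$ at $|D1_{F_i}|$-a.e.\ point. Taking vertical components and using \eqref{vert}, we get
\[
P(F_z)=P((F_1)_z)+P((F_2)_z)\qquad\text{for a.e.\ }z.
\]
By the isoperimetric inequality, one of the two sections is null. So $F_1$ is equivalent to $F_+$ for some $G$ with $|G|>0$ and $|A\setminus G|>0$. Then $P(E^t)\le P(F_+)+P(F_-)=P(F)$, so $E^t$ is an equality case for every $t$. By Theorem \ref{thm equality}, $d=\infty$ a.e.\ on $G\times(A\setminus G)$.

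Finally, let $D^sv\llcorner\{v^\wedge>0\}=0$. For a.e.\ line we have $J_L^+=\{v^\wedge>0\}_L$, so $\kappa_L=0$ by \eqref{slice2}. Hence $\ell$ and $d$ take a.e.\ only the values $0$ and $\infty$, and Theorem \ref{thm rigidity} applies.
\end{proof}

\subsection{A non-rigid symmetral with no matching stairway}\label{sec example}
The construction is a variant of the nested squares example in \cite{CCDM}, where a matching stairway does exist. Here the scales are chosen so that every matching partition would have infinite perimeter.

\begin{proof}[Proof of Theorem \ref{thm stairway}]
{\it Step one:} Let $T=\{(s,t):0<s<t<1\}$. For $j\ge1$, let $\mathcal D_j$ be the set of odd multiples of $2^{-j}$ in $(0,1)$. For $q\in\mathcal D_j$ set
\[
Q_q=(q-2^{-j},q)\times(q,q+2^{-j}),\qquad T_q=\{q-2^{-j}<s<t<q+2^{-j}\}.
\]
Up to null sets, $T_q$ is the disjoint union of $Q_q$ and the two triangles $T_{q\pm2^{-j-1}}$. Hence the squares $Q_q$ tile $T=T_{1/2}$.

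Define $v=1+q$ on $Q_q$, and $v=0$ elsewhere. For suitable signs we have, a.e.,
\[
v=\tfrac32\,1_T+\sum_{j\ge2}\sum_{q\in\mathcal D_j}\pm2^{-j}\,1_{T_q}.
\]
There are $2^{j-1}$ triangles in generation $j$, each with perimeter of order $2^{-j}$. So the series converges absolutely in $BV(\R^2)$. Thus $v\in SBV(\R^2)$ and $\nabla v=0$. By Lemma \ref{lem adm}, the non-constant function $b=r=v/2$ is admissible, and rigidity fails.

\step{two} Let $q<q'$ be consecutive points of $2^{-j}\mathbb Z\cap(0,1)$, with $j\ge2$. Exactly one of them is in $\mathcal D_j$. If it is $q'$, the left side of $Q_{q'}$ lies in the right side of $Q_q$. If it is $q$, the top side of $Q_q$ lies in the bottom side of $Q_{q'}$. In both cases the squares share an open segment $\Sigma_{q,q'}$ of length $2^{-j}$, on which $v^\wedge>0$ and $[v]=2^{-j}$. These segments are pairwise disjoint.

\step{three} Suppose that the mismatched stairway property fails. Then there are a $v$-admissible partition $\{G_i\}$ and distinct numbers $c_i$ such that, for all $i\ne i'$,
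\begin{equation}\label{match}
2|c_i-c_{i'}|\le[v]\qquad\Hs^1\text{-a.e.\ on }\pae G_i\cap\pae G_{i'}\cap\{v^\wedge>0\}.
\end{equation}
Since $A$ is bounded and $v\ge1$ on $A$, we have $\sum_iP(G_i)<\infty$. By the structure theorem for Caccioppoli partitions \cite[Theorem 4.17]{AFP}, $\Hs^1$-a.e.\ point of $Q_q\cap\pae G_i$ belongs to $\pae G_{i'}$ for some $i'\ne i$. In $Q_q$ we have $[v]=0$ and $v^\wedge>0$, so \eqref{match} gives $P(G_i;Q_q)=0$ for every $i$. Therefore each $Q_q$ is contained, up to a null set, in a single set $G_{i(q)}$.

Put $f(q)=c_{i(q)}$. The partition has at least two elements, so there are $q_0,q_1$ with $c=|f(q_0)-f(q_1)|>0$. By \eqref{match} and step two, $|f(q)-f(q')|\le2^{-j-1}$ for consecutive points of $2^{-j}\mathbb Z\cap(0,1)$. Hence, for every large $j$, at least $2^{j+1}c$ consecutive pairs satisfy $i(q)\ne i(q')$. The corresponding segments $\Sigma_{q,q'}$ lie in $\bigcup_i\pae G_i$ and have total length at least $2c$. Summing over $j$, we get $\sum_iP(G_i)=\infty$, a contradiction.
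\end{proof}

\end{document}
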